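# Secant planes and containments of Brill–Noether loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel, Haburcak and Knutsen proved that, with three exceptions, every expected maximal Brill–Noether locus $\mathcal M^r_{g,d}$ contains a $g^r_d$-general curve, and asked which other loci do. We answer this question for all $(g,r,d)$. We also give a necessary and sufficient condition for a containment $\mathcal M^r_{g,d}\subseteq\mathcal M^s_{g,e}$ in a wide range, which for $s\le r$ reaches Castelnuovo's bound up to a constant factor. The main new tool is a positivity theorem for the virtual number of secant planes, proved on K3 surfaces.

## 1. Introduction

We work over $\mathbb C$. Let $\rho(g,r,d)=g-(r+1)(g-d+r)$, and let $\mathcal M^r_{g,d}\subseteq \mathcal M_g$ be the locus of curves with a $g^r_d$. Call $(g,r,d)$ a *BN triple* if $r\ge1$, $2\le d\le g-1$ and $\rho(g,r,d)<0$.

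The *trivial containments* are $\mathcal M^r_{g,d}\subseteq\mathcal M^r_{g,d+1}$ and $\mathcal M^r_{g,d}\subseteq\mathcal M^{r-1}_{g,d-1}$. A curve in $\mathcal M^r_{g,d}$ is *$g^r_d$-general* if it has a $g^s_e$ with $\rho(g,s,e)<0$ only when this is forced by trivial containments and Serre duality.

### Previous results

Auel, Haburcak and Knutsen [AHK, Theorem 1] proved that every expected maximal locus contains a $g^r_d$-general curve, except for $(g,r,d)=(7,2,6),(8,1,4),(9,2,7)$. These loci have $\rho\ge-(r+1)$. Their Question 1 asks what happens for the other loci.

Their main technical result [AHK, Theorem 5.1] gives $\mathcal M^r_{g,d}\not\subseteq\mathcal M^s_{g,e}$ when the inequality $(*)$ below fails. It assumes $2d\ge g+4r-3$ (or $2d\ge g$ if $r=1$) and $(r-1)(3g-4)^2<2d^2(g-2)$. Earlier non-containments with $s\le2$ are in [LC1].

For $r=1$, all containments are known by Pflueger [Pf] and Jensen–Ranganathan [JR]. Haburcak [Ha] determined all containments for $g\le12$. He also proposed that containments are in general predicted by K3 surfaces and by secant planes, and recorded those coming from secant loci of positive expected dimension (see also [CM]). The existence theorems for secant planes in [Fa, CL] concern series with $\rho\geq 0$. See [Vo] for a survey.

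### New results

**Theorem A.** *Let $(g,r,d)$ be a BN triple, and let $s\ge1$, $e\le g-1$ and $\rho(g,s,e)<0$. Assume one of the following.*

* **(I)** *$2d\ge g+4(r-1)$, $\ 3d\ge g+9(r-1)$, and $(g,r,d)\ne(6,2,5)$.*
* **(II)** *$r\ge2$, $\ d^2>5(r-1)(g-1)$, and either $s\le r$ or $e-2s<2d-8r+6$.*

*Then $\mathcal M^r_{g,d}\subseteq\mathcal M^s_{g,e}$ if and only if*
$$
\begin{cases}
s\,(d-e+s-r+1)\le r&\text{when } s\le r,\\
(s-r+1)(g-e+s-1)\le g-d+r-1&\text{when } s>r.
\end{cases}\tag{$*$}
$$
*Moreover, one curve of $\mathcal M^r_{g,d}$, independent of $(s,e)$, exhibits all these non-containments.*

Range (I) contains the range of [AHK, Theorem 5.1], so Theorem A proves the converse of that theorem. Range (II) lowers the bound on $d$ from about $g/2$ to about $\sqrt{5rg}$.

The next theorem answers [AHK, Question 1] completely.

**Theorem B.** *Let $(g,r,d)$ be a BN triple, and put $a=r+1$ and $b=g-d+r$. Apart from five exceptions, $\mathcal M^r_{g,d}$ contains a $g^r_d$-general curve if and only if all of the following hold:*

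* **(B1)** *$g\ge\lceil a/2\rceil(b+1)$ if $a\ge3$;*
* **(B2)** *$g\ge2(b+2)$ if $a=4$;*
* **(B3)** *$g\ge(a+1)\lceil b/2\rceil$ if $b>2a$.*

*The exceptions are $(6,2,5)$, $(10,2,6)$, $(10,3,9)$, where such a curve exists, and $(5,1,2)$, $(15,1,6)$, where it does not.*

In particular, $g^r_d$-general curves exist whenever $\rho\ge-g+a+b+1$, and never exist when $\rho\le-g$. The expected maximal loci are those with $g\ge a(b-1)$. For them, Theorem B gives [AHK, Theorem 1] with its three exceptions.

The containments come from secant planes. For $s<r$ they follow from the next theorem, which includes the case of expected dimension zero.

**Theorem C.** *Let $r\ge2$, $\ 0<d\le g+r-2$, $\ d^2>4(r-1)(g-1)+r^2$ and $(g,r,d)\neq(6,2,5)$. Let $(A,V)$ be any $g^r_d$ on any smooth curve of genus $g$. If $s,f\ge1$ and $r-s(f+1)\ge0$, there is an effective divisor $Z$ of degree $r-s+f$ with $\dim V(-Z)\ge s+1$.*

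Here $r-s(f+1)$ is the expected dimension of the family of such $Z$.

### Types

For positive integers $x,y$, say that a curve *has type $(x,y)$* if it carries a line bundle with $h^0\ge x$ and $h^1\ge y$. This is symmetric in $x$ and $y$ by Serre duality. Subtracting a general point lowers $h^0$ by one and preserves $h^1$, and adding one does the reverse. Hence a curve has type $(x,y)$ if and only if it has a $g^{x-1}_{g-1+x-y}$. The type is *special* if $xy>g$.

Throughout, we put
$$\alpha=r=a-1,\qquad\beta=g-d+r-1=b-1,\qquad x=s+1,\qquad y=g-e+s.$$
The conditions $d,e\le g-1$ say that $\alpha\le\beta$ and $x\le y$. Condition $(*)$ becomes
$$
(x-1)(y-\beta)\le\alpha\ \ \text{ if }x\le\alpha+1,\qquad (x-\alpha)(y-1)\le\beta\ \ \text{ if }x>\alpha+1 .
$$
A curve of type $(a,b)$ is $g^r_d$-general exactly when each of its special types $(x,y)$ with $x\le y$ satisfies $x\le a$ and $y\le b$.

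## 2. Types of curves on a K3 surface

This section iterates Lazarsfeld's argument with non-simple bundles [La]. Related decompositions appear in [LC2, AHK, Sh].

Let $S$ be a projective K3 surface. For $D\in\operatorname{Pic}S$, put $g(D)=D^2/2+1$ and $\chi(D)=g(D)+1$. Write $D\le D'$ if $D'-D$ is effective or zero.

Let $\mathcal P$ be the set of nonzero classes in the closed positive cone. These classes have $h^0\ge2$. Two of them have positive product unless they are isotropic and proportional.

A *decomposition* of a class $N$ is an expression $N=D_1+\dots+D_n$ with $D_i\in\mathcal P$. It is *proper* if $n\ge2$. Its *weight* is $\sum\chi(D_i)$.

Call a nonzero sheaf $E$ *admissible* if it is torsion free and globally generated, and $\operatorname{Hom}(E,\mathcal O_S)=0$. Put
$$x(E)=\operatorname{rk}E,\qquad y(E)=h^0(E)-\operatorname{rk}E.$$
Since $E$ is not trivial, $y(E)\ge1$. The class $c_1(E)$ is nef, because $\det E$ is generated off a finite set. It is nonzero, since otherwise $\operatorname{rk}E$ general sections would trivialize $E^{\vee\vee}$.

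By Serre duality there is a universal extension
$$0\to H^1(E)\otimes\mathcal O_S\to\widetilde E\to E\to0 .$$
Applying $\operatorname{Hom}(-,\mathcal O_S)$ gives $h^1(\widetilde E)=h^2(\widetilde E)=0$. Since $H^1(\mathcal O_S)=0$, the sheaf $\widetilde E$ is admissible, with the same $c_1$ and the same $y$ as $E$. Riemann–Roch gives
$$\chi(\widetilde E,\widetilde E)=2\,x(\widetilde E)\,y(\widetilde E)-c_1(E)^2 .\tag{1}$$
If $\widetilde E$ is simple, the left side equals $2-\dim\operatorname{Ext}^1(\widetilde E,\widetilde E)$, so
$$x(\widetilde E)\,y(\widetilde E)\le g(c_1(E)).\tag{2}$$

**Lemma 2.1.** *Let $E$ be admissible. There are classes $D_1,\dots,D_n\in\mathcal P$ and positive integers $x_i,y_i$ such that*
$$\sum D_i\le c_1(E),\qquad \sum x_i\ge x(E),\qquad\sum y_i\ge y(E),\qquad x_iy_i\le g(D_i).$$
*In particular $\sum\chi(D_i)\ge h^0(E)$. If $\widetilde E$ is not simple, one can take $n\ge2$.*

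*Proof.* We use induction on the degree of $c_1(E)$ with respect to an ample class. We may replace $E$ by $\widetilde E$. If $E$ is simple, take $n=1$ and use (2).

Otherwise $E$ has a nonzero endomorphism $\varphi$ that is not invertible, and hence not injective. Let $\overline F\subset E$ be the saturation of $\operatorname{im}\varphi$. Let $F\subseteq\overline F$ be the subsheaf generated by $H^0(\overline F)$, and put $G=E/\overline F$.

The sheaves $G$ and $\operatorname{im}\varphi$ are nonzero torsion free quotients of $E$, so they are admissible. The sheaf $F$ contains $\operatorname{im}\varphi$ and has the same rank, so it is admissible too. We have
$$c_1(F)+c_1(G)\le c_1(E),\qquad x(F)+x(G)=x(E),\qquad y(F)+y(G)\ge y(E).$$
Both $F$ and $G$ have smaller degree than $E$, and we apply the induction hypothesis to them.

The bound on $\sum\chi(D_i)$ follows from $x_i+y_i\le x_iy_i+1\le\chi(D_i)$. ∎

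**Lemma 2.2.** *Let $N$ be nef and big. Suppose $N=D_1+\dots+D_n+T$, with $n\geq1$, $D_i\in\mathcal P$ and $T$ a nonzero effective divisor. Then $(D_i+\Gamma)^2\ge D_i^2$ for some $i$ and some component $\Gamma$ of $T$. By repeating this step, one can enlarge the $D_i$ to a decomposition of $N$ without decreasing any $g(D_i)$.*

*Proof.* Put $D=\sum D_i$. If $D\cdot T\le0$, then $T^2=N\cdot T-D\cdot T\ge0$, so $T\in\mathcal P$. Then $D$ and $T$ are isotropic and proportional, contradicting $N^2>0$. So $\Gamma\cdot D_i\ge1$ for some $i$ and $\Gamma$, and the claim follows from $\Gamma^2\ge-2$. ∎

Let $C\subset S$ be a smooth curve of genus at least $2$, and let $A$ be a base point free line bundle on $C$. The Lazarsfeld–Mukai bundle $E_A$ is the dual of the kernel of $H^0(A)\otimes\mathcal O_S\to A$. By [La], it has $c_1=[C]$, $c_2=\deg A$ and $H^0(E_A^\vee)=0$, and it fits into an exact sequence
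$$0\to H^0(A)^\vee\otimes\mathcal O_S\to E_A\to K_C\otimes A^{-1}\to0.\tag{3}$$

**Proposition 2.3.** *If $C$ has type $(x,y)$, there are a decomposition $[C]=\sum D_i$ and positive integers $x_i,y_i$ with*
$$\sum x_i\ge x,\qquad \sum y_i\ge y,\qquad x_iy_i\le g(D_i).$$
*This decomposition has weight at least $x+y$, and it is proper if the type is special.*

*Proof.* Choose $A$ with $h^0(A)\ge x$ and $h^1(A)\ge y$. Removing base points preserves these inequalities, so assume $A$ is base point free. By (3), the sections of $E_A$ generate a subsheaf $E$ of finite colength. This sheaf is admissible, with $c_1(E)=[C]$, $x(E)=h^0(A)$ and $y(E)=h^1(A)$. Apply Lemmas 2.1 and 2.2. ∎

## 3. The surfaces

Put $\Delta=d^2-4(r-1)(g-1)$. We use the same lattices as [AHK].

**Lemma 3.1.** *Let $r\ge1$, $\ 0<d\le g+r-2$, $\ \Delta>r^2$ and $(g,r,d)\ne(6,2,5)$. Then $d<2g-2$, and there is a K3 surface $S=S_{g,r,d}$ with $\operatorname{Pic}S=\mathbb ZH\oplus\mathbb ZL$,*
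$$H^2=2g-2,\qquad H\cdot L=d,\qquad L^2=2r-2,$$
*such that:*

1. *$L$ and $M=H-L$ are base point free, with $h^1=0$, $g(L)=\alpha$ and $g(M)=\beta$.*
2. *If $r\ge2$, then $h^0(L-T)\le1$ for every nonzero effective divisor $T$.*

*Proof.* We have $r^2<\Delta\le(g-r)^2$, so $g>2r$ and $d<2g-2$. The lattice is even of signature $(1,1)$, so it is the Picard lattice of a K3 surface [Mo, Corollary 2.9]. After reflections and a change of sign, we may assume that $H$ is nef. Then $L,M\in\mathcal P$.

(1) Suppose that $\{P,Q\}=\{L,M\}$ and that a $(-2)$-curve $\Gamma$ has $\Gamma\cdot P=-j<0$. Since $H$ is nef, $\Gamma\cdot Q=i>0$. Write $\Gamma=uP+vQ$. Since $\Gamma^2<0$, we have $uv<0$. The equation $-2=\Gamma^2=-uj+vi$ then forces $u=-v=i=j=1$.

It follows that $L^2=M^2=L\cdot M-1$. So $(g,d)=(4r-2,4r-3)$ and $\Delta=4r-3$. This exceeds $r^2$ only in the excluded case $r=2$. Hence $L$ and $M$ are nef.

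By [SD], a nef class $P$ is base point free unless $P\cdot E=1$ for some isotropic class $E$. That would give $\Delta=1$, which is impossible. Also by [SD], a primitive base point free class has $h^1=0$.

(2) Suppose that $h^0(L-T)\ge2$. Start from the moving part of $L-T$, and apply the step of Lemma 2.2 until one component remains. This gives $L=D+\Gamma$ with $D\in\mathcal P$ and $\Gamma$ irreducible.

Write $\Gamma^2=2h$. Then $-1\le h\le r-1$, and $D^2\ge0$ gives $0\le L\cdot\Gamma\le r-1+h$. Since $L$ is primitive, $L$ and $\Gamma$ are independent. Comparing discriminants gives
$$\Delta\le(L\cdot\Gamma)^2-4(r-1)h\le(r-1-h)^2\le r^2,$$
a contradiction. ∎

**Lemma 3.2.** *Let $r\ge1$ and $2\le d\le g-1$. Lemma 3.1 applies in both of the following cases.*

1. *If (I) holds, then $L+M$ is the only proper decomposition of $H$.*
2. *If $r\ge2$ and $d^2>5(r-1)(g-1)$, then every proper decomposition of $H$ other than $L+M$ has weight at most $g-2d+8r-5$. If such a decomposition exists, then $d>7(r-1)$.*

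*Proof.* (1) Put $\psi(t)=(H-tL)^2/2=(r-1)t^2-dt+g-1$. The inequalities in (I) say that $\psi(2),\psi(3)\le-1$. If $r=1$, then $\Delta=d^2>1$. If $r\ge2$, then
$$-\frac{\Delta}{4(r-1)}\le\psi(5/2)\le-1-\frac{r-1}4,$$
so $\Delta\ge r^2+2r-3>r^2$. Thus Lemma 3.1 applies.

Consider the linear form $\ell(uL+vM)=u+v$. Its kernel is spanned by $M-L=H-2L$, which has negative square. So $\ell$ is positive on $\mathcal P$.

Since $\ell(H)=2$, a proper decomposition has two parts, each with $\ell=1$. In a suitable order, these are $L+t(L-M)$ and $M-t(L-M)$ for an integer $t\ge0$. If $t\ge1$, convexity gives $2L-M=3L-H\in\mathcal P$, contradicting $\psi(3)<0$.

(2) We have $d>5(r-1)$, so $\Delta>d^2/5>r^2$. The triple $(6,2,5)$ does not satisfy the hypothesis. Thus Lemma 3.1 applies. Note also that $\sqrt\Delta>3d/7$.

Let $H=\sum D_i$ be a proper decomposition, with $D_i=u_iH+v_iL$. The identity $(D_i\cdot L)^2-D_i^2L^2=u_i^2\Delta$ gives $D_i\cdot L\ge|u_i|\sqrt\Delta$. Summing, we get $\sum|u_i|<3$. As $\sum u_i=1$, one $u_i$ equals $1$ and the others vanish.

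So the parts are $H-kL$ and classes $k_iL$, with $k_i\geq1$ and $\sum k_i=k$. If the decomposition is not $L+M$, then $k\ge2$. From $(H-kL)\cdot L\ge\sqrt\Delta$ we get
$$2k(r-1)<4d/7.\tag{4}$$
In particular $d>7(r-1)$.

Since $L^2\ge2$, we have $\sum\chi(k_iL)\le\chi(kL)$. So the weight is at most
$$w(k)=\chi(H-kL)+\chi(kL)=g+3-k\bigl(d-2k(r-1)\bigr).$$
Here $w(2)=g-2d+8r-5$, and
$$w(2)-w(k)=(k-2)\bigl(d-2(k+2)(r-1)\bigr).$$
For $k\ge3$ this is positive by (4), because $k+2\le 5k/3$. ∎

## 4. Positivity of the number of secant planes

Fix integers $p\ge2$ and $q\ge1$, and put $m=(p-1)(q+1)$. For a series $(A,V)$ of dimension $pq$ and degree $\delta$ on a curve $C$ of genus $g$, let
$$\Sigma(V)=\{Z\in \operatorname{Sym}^mC:\ \dim V(-Z)\ge q+1\}.$$
This is a degeneracy locus of the evaluation map $V\otimes\mathcal O\to A^{[m]}$, where $A^{[m]}$ is the tautological bundle. Its expected dimension is zero.

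The degree of its Porteous class is Macdonald's virtual number $\nu_{p,q}(g,\delta)$, which depends only on $p,q,g,\delta$ [ACGH, Chapter VIII, §4]. We use two standard facts.

* If $\Sigma(V)$ is empty, then $\nu_{p,q}(g,\delta)=0$.
* If $\Sigma(V)$ is finite and nonempty, then $\nu_{p,q}(g,\delta)>0$.

So one example with $\Sigma(V)$ finite and nonempty shows that $\Sigma(V)$ is nonempty for every curve and every series with the same invariants.

**Proposition 4.1.** *Let $N,N'$ be linearly independent base point free classes on a K3 surface $S$, with $g(N)=pq$ and $h^1(N')=0$. Put $H=N+N'$. Assume one of the following.*

* **(a)** *$h^0(N-T)\le1$ for every nonzero effective divisor $T$.*
* **(b)** *$\chi(N')\le q$, and $H$ has no proper decomposition of weight at least $p+q+\chi(N')$ other than $N+N'$.*

*Then $\nu_{p,q}(g(H),N\cdot H)>0$.*

*Proof.* For a smooth curve $C\in|H|$, the space $V=H^0(S,N)$ has dimension $pq+1$ and restricts injectively to $C$. For a divisor $Z\subset C$ we have $V(-Z)=H^0(N\otimes I_Z)$. We show that $\Sigma(V)$ is nonempty for some such $C$, and finite for every such $C$.

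**Step 1: nonemptiness.** We use a direct sum of bundles, as in [AHK, Theorem 2.5].

Let $Y\in|N|$ be smooth. Under either hypothesis, $N$ has no proper decomposition of weight at least $p+q$. By Proposition 2.3, $Y$ has neither type $(q+1,p)$ nor type $(q,p+1)$. It has type $(q,p)$ by the Brill–Noether existence theorem.

So there is a line bundle $A$ on $Y$ with $h^0(A)=q$ and $h^1(A)=p$, and both $A$ and $K_Y\otimes A^{-1}$ are base point free. By (3), the bundle $E_A$ is globally generated. It has rank $q$ and $c_2=pq-1+q-p$.

Take a general map $\phi:\mathcal O_S^{q+1}\to E_A\oplus N'$. By Bertini's theorem for degeneracy loci, $\det\phi$ defines a smooth curve $C\in|H|$. This curve is connected because $H$ is nef and big. Likewise, the maximal minors of the component $\mathcal O_S^{q+1}\to E_A$ define a finite scheme $Z$, with Hilbert–Burch resolution
$$0\to E_A^\vee\to\mathcal O_S^{q+1}\to N\otimes I_Z\to0 .$$
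Hence $Z$ has length $N^2-c_2(E_A)=m$, and $h^0(N\otimes I_Z)\ge q+1$. Expanding $\det\phi$ along the row of $N'$ shows that $Z\subset C$. Thus $Z\in\Sigma(V)$.

**Step 2: every secant divisor gives a rigid sheaf.** Let $C\in|H|$ be smooth and let $Z\in\Sigma(V)$. We have $h^2(N\otimes I_Z)=0$ and $\chi(N\otimes I_Z)=q-p+2$. So for some $j\ge0$,
$$h^0(N\otimes I_Z)=q+1+j,\qquad h^1(N\otimes I_Z)=p-1+j.$$
Let $J\subseteq N\otimes I_Z$ be the subsheaf generated by global sections. It is admissible, and $c_1(J)=N-T$ with $T$ effective or zero. Put $F=\widetilde J$. We claim that
$$F\text{ is simple}\qquad\text{and}\qquad h^1(J)\ge p-1+j.\tag{5}$$

Under (a), we have $T=0$. So $J$ has finite colength in $N\otimes I_Z$, which gives the inequality. Lemma 2.1 and (a) show that $F$ is simple.

Now assume (b), and put $Q=(N\otimes I_Z)/J$. The curve $C$ is not a component of $T$, because $N-C$ is not effective. The natural map $Q\to N|_T$ has kernel of finite length. Since $Z\subset C$, its image contains $N(-C)|_T=\mathcal O_T(-N')$ with finite colength. By duality on $T$ and $h^1(N')=0$,
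$$h^1(Q)\le h^1(\mathcal O_T(-N'))=h^0(\mathcal O_T(N'+T))=h^0(N'+T)-\chi(N').$$
Therefore
$$p-1+j\le h^1(J)+h^0(N'+T)-\chi(N').\tag{6}$$

Let $G\subseteq\mathcal O_S(N'+T)$ be the admissible subsheaf generated by global sections. Then $c_1(F)+c_1(G)\le H$. Since $h^0(F)=h^0(J)+h^1(J)$, inequality (6) gives
$$h^0(F)+h^0(G)\ge p+q+\chi(N').$$
Apply Lemma 2.1 to $F$ and to $G$, taking at least two classes for $F$ if it is not simple. Then apply Lemma 2.2 to all the resulting classes. We obtain a proper decomposition of $H$ of weight at least $p+q+\chi(N')$, which must be $N+N'$.

So $F$ and $G$ contribute one part each, and $F$ is simple. The part coming from $F$ has $\chi\ge h^0(F)\ge q+1>\chi(N')$, so it is $N$. The part coming from $G$ is then $N'$, so $h^0(N'+T)\le\chi(N')$. Now (6) gives (5).

In both cases, (2) and (5) give
$$(p+j)(q+j)\le\bigl(1+h^1(J)\bigr)(q+j)\le g(N-T)\le g(N)=pq.$$
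The last inequality holds because $N^2-(N-T)^2=N\cdot T+(N-T)\cdot T$, and $N$ and $N-T$ are nef.

Equality must hold throughout. So $j=0$, $h^1(J)=p-1$ and $N\cdot T=T^2=0$. The Hodge index theorem gives $T=0$. Comparing Euler characteristics then gives $J=N\otimes I_Z$.

We conclude that $h^1(N\otimes I_Z)=p-1$, and that the universal extension $F$ of $N\otimes I_Z$ is simple. By (1), it satisfies $\operatorname{Ext}^1(F,F)=0$.

**Step 3: finiteness.** Suppose there is a nonconstant map $B\to\Sigma(V)$ from a smooth connected projective curve. Let $\mathcal Z\subset C\times B\subset S\times B$ be the corresponding family of divisors. Let $\operatorname{pr}$ and $\pi$ be the projections of $S\times B$ to $S$ and $B$, and put $\mathcal I=\operatorname{pr}^*N\otimes I_{\mathcal Z}$.

By Step 2, $R^2\pi_*\mathcal I=0$, and $U=R^1\pi_*\mathcal I$ is locally free and commutes with base change. Relative duality identifies $\operatorname{Ext}^1(\mathcal I,\pi^*U)$ with $\operatorname{Hom}(U,U)$. The identity of $U$ gives an extension
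$$0\to\pi^*U\to\mathcal F\to\mathcal I\to0$$
whose fibres over $B$ are the sheaves of Step 2.

These fibres are rigid, so their isomorphism class is locally constant, hence equal to a fixed $F$. Since $F$ is simple, $\mathcal F\cong F\boxtimes\lambda$ for a line bundle $\lambda$ on $B$.

Let $D\in\operatorname{Pic}S$. Multiplying the equality $\operatorname{ch}_2(\mathcal F)=\operatorname{ch}_2(\mathcal I)$ by $\operatorname{pr}^*D$ gives
$$(\deg\lambda)\,N\cdot D=-[\mathcal Z]\cdot\operatorname{pr}^*D=-k\,H\cdot D,$$
where $\operatorname{pr}_*[\mathcal Z]=k[C]$. We have $k>0$ because the divisors move. So $H$ is proportional to $N$, a contradiction. ∎

**Proof of Theorem C.** Put $p=f+1$ and $q=s$, so that $pq\le r$.

If $r>pq$, subtract a point and pass to a $g^{r-1}_{d-1}$. This preserves $0<d\le g+r-2$, since $d>r$. It increases $\Delta$ by $4(g-1)-2d+1$, which is positive by Lemma 3.1. The new triple has $\Delta>r^2\ge9$, so it is not $(6,2,5)$.

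By induction we may therefore assume $r=pq$, and then $r-s+f=m$. Apply Proposition 4.1(a) on $S_{g,r,d}$ with $N=L$ and $N'=M$. It gives $\nu_{p,q}(g,d)>0$. ∎

## 5. Proof of Theorem A

The following convexity argument is a version of [AHK, Lemma 4.1].

**Lemma 5.1.** *Let $\alpha\le\beta$ and $2\le x\le y$. Suppose that positive integers $x_i,y_i$ satisfy*
$$x_1y_1\le\alpha,\qquad x_2y_2\le\beta,\qquad x\le x_1+x_2,\qquad y\le y_1+y_2.$$
*Then $(*)$ holds.*

*Proof.* Decrease the $x_i$ so that $x=x_1+x_2$. Then $y\le \eta(x_1)$, where $\eta(t)=\alpha/t+\beta/(x-t)$ is convex on $(0,x)$.

If $x\le\alpha+1$, use $1\le x_1\le x-1$ and $\eta(1)\le \eta(x-1)$. This gives $y\le\beta+\alpha/(x-1)$, which is $(*)$.

If $x>\alpha+1$, then $\max(1,x-\beta)\le x_1\le\alpha$. So $y\le \eta(t)$ at an endpoint $t$ of this interval.

* If $t=\alpha$, this is $(*)$.
* If $t=1$, we get $(x-\alpha)(y-1)\le(x-1)(y-\alpha)\le\beta$.
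* If $t=x-\beta$, we get $y\le\alpha+1<x$, which is impossible. ∎

**Non-containments.** Let $C\in|H|$ be any smooth curve on $S_{g,r,d}$. Restricting $|L|$ to $C$ gives a $g^r_d$. Suppose that $C$ has a special type $(x,y)$ for which $(*)$ fails.

Proposition 2.3 gives a proper decomposition of $H$ of weight at least $x+y$. By Lemma 5.1, it is not $L+M$. Under (I), this contradicts Lemma 3.2(1).

Under (II), Lemma 3.2(2) gives
$$x+y\le g-2d+8r-5\qquad\text{and}\qquad d>7(r-1).$$
Since $x+y=g+1-(e-2s)$, the first inequality says that $e-2s\ge2d-8r+6$. So $s\le r$ by (II). The failure of $(*)$ then forces $y\ge\beta+2$. Thus
$$x+y\ge g-d+r+3>g-2d+8r-5,$$
a contradiction.

**Containments.** Assume $(*)$, and let $X\in\mathcal M^r_{g,d}$ be any curve. We show that $X$ has type $(x,y)$. This is trivial if $x\le\alpha+1$ and $y\le\beta+1$.

*Case 1: $x\le\alpha+1$ and $y\ge\beta+2$.* Put $q=x-1$ and $p=y-\beta\ge2$, so that $pq\le\alpha$. Theorem C applies by Lemma 3.2. With $f=p-1$, it gives a $g^s_e$ on $X$.

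*Case 2: $x>\alpha+1$.* Put $p=x-\alpha\ge2$ and $q=y-1\ge\alpha+1$. Then $\alpha<pq\le\beta$. Put $d_0=g-1+\alpha-pq$, so that $d\le d_0<g-1$. Whichever of (I) and (II) holds for $d$ also holds for $d_0$.

On $S_{g,r,d_0}$, take $N=M$ and $N'=L$. Then
$$g(N)=pq,\qquad\chi(N')=\alpha+1\le q,\qquad p+q+\chi(N')=x+y.$$
Under (II) we have $x+y>g-2d_0+8r-5$. So in both ranges, Lemma 3.2 verifies hypothesis (b) of Proposition 4.1. Hence $\nu_{p,q}(g,\delta)>0$ for $\delta=N\cdot H=g-1+pq-\alpha$.

The curve $X$ has type $(pq+1,\alpha+1)$, so it has a $g^{pq}_\delta$. Subtracting a secant divisor gives a $g^q_{\delta-m}$. Since $\delta-m=g-1+y-x$, the curve $X$ has type $(y,x)$, and hence type $(x,y)$. ∎

**Remark 5.2.** Theorem A does not cover all pairs of loci, and restrictions like those in (II) are necessary.

* If $r\ge3$ and $d^2\le2(r-1)(g-1)$, then no $g^r_d$ is very ample, by Castelnuovo's bound. So $\mathcal M^r_{g,d}\subseteq\mathcal M^{r-1}_{g,d-2}$, which violates $(*)$.
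* Squaring a series gives $\mathcal M^r_{g,d}\subseteq\mathcal M^{2r}_{g,2d}$, where $e-2s=2d-4r$. This violates $(*)$ when $r\ge2$ and $d\le g/3$.

**Remark 5.3.** Within its range, Theorem A proves [Ha, Conjecture B] with a sharp bound: for $r\ge3$, we have $\mathcal M^r_{g,d}\not\subseteq\mathcal M^2_{g,e}$ exactly when $e<d-2r+\lfloor(r+7)/2\rfloor$. For $s>r$, the threshold for $e$ proposed in [Ha, Conjecture A] equals $g+s-1-\beta/2-r/(s-1)$. Within the range of Theorem A, the true threshold is the larger number $g+s-1-\beta/(s-r+1)$.

## 6. Proof of Theorem B

### 6.1. The secant types

Consider the solutions of $(*)$ with $2\le x\le y$ that do not satisfy both $x\le a$ and $y\le b$. We call them *secant types*. They form two families:
$$
\begin{aligned}
&(q+1,\ \beta+p), && p\ge2,\quad q\ge1,\quad pq\le\alpha;\\
&(\alpha+p,\ q+1), && p\ge2,\quad q\ge\alpha+p-1,\quad pq\le\beta .
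\end{aligned}
$$

**Lemma 6.1.** *No secant type is special if and only if (B1)–(B3) hold and $(g,r,d)\ne(15,1,6)$.*

*Proof.* We maximize $xy$ in each family.

The first family is nonempty exactly when $a\ge3$. Put $q_0=\lfloor\alpha/2\rfloor$. The choice $(p,q)=(2,q_0)$ gives $xy=\lceil a/2\rceil(b+1)$. If $q<q_0$, then
$$(q+1)(\beta+p)\le q_0\beta+2\alpha<(q_0+1)(\beta+2).$$
If $q=q_0$ and $p>2$, then $\alpha=p=3$ and $xy=2(b+2)$. This accounts for (B1) and (B2).

The second family is nonempty exactly when $b>2a$. Put $q_1=\lfloor\beta/2\rfloor$. For $p=2$, the maximum is $(\alpha+2)(q_1+1)=(a+1)\lceil b/2\rceil$. For $p\ge3$,
$$
\begin{aligned}
(\alpha+2)(q_1+1)-(\alpha+p)(q+1)&=\alpha(q_1-q)+(2q_1-pq)+2-p\\
&\ge\lfloor(p-2)q/2\rfloor+1-p.
\end{aligned}
$$
Since $q\ge p$, this is nonnegative unless $p=q=3$.

In that case $\alpha=1$, $\beta\ge9$ and $xy=16$. This exceeds $3\lceil b/2\rceil$ only for $\beta=9$, where $3\lceil b/2\rceil=15$. So (B3) is the correct condition except when $g=15$ and $d=6$. ∎

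### 6.2. The case $r=1$

The locus $\mathcal M^1_{g,d}$ is irreducible. By semicontinuity, it suffices to consider a general $d$-gonal curve. By [Pf, JR], this curve has type $(x,y)$, where $2\le x\le y$, if and only if
$$(x-\ell)(y-\ell)\le g-\ell d\quad\text{for some }0\le\ell\le x-1.$$
The value $\ell=0$ gives the nonspecial types, and $\ell=1$ gives the solutions of $(*)$. By Lemma 6.1, it is necessary that (B3) holds and that $(g,d)\ne(15,6)$. Assume both, and consider $\ell\ge2$.

If $b\le4$, then $g-d\le3$. So $g-2d\ge1$ forces $(g,d)=(5,2)$. In that case the curve has the special type $(3,3)$, which gives the exception $(5,1,2)$.

If $b\ge5$, then (B3) gives $3d\ge g+3$, so $\ell=2$. Put $u=x-2\geq1$ and $v=y-2\geq1$. Then
$$xy=uv+2(u+v)+4\le3uv+6\le3(g-2d)+6\le g.$$
So no further special type occurs. This proves Theorem B for $r=1$.

### 6.3. Reduction to range (I) for $r\ge2$

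Put $n=\lceil a/2\rceil\ge2$. The inequalities in (I) read
$$g\ge2a+2b-6,\qquad 2g\ge6a+3b-15.\tag{7}$$

**Lemma 6.2.** *Suppose that $g\ge n(b+1)$, or that $n\ge5$ and $g\ge(n-1)(b+1)$. Then (I) holds, unless $(g,r,d)=(10,3,9)$.*

*Proof.* Recall that $a\le b$. Both inequalities in (7) follow:

* from $g\ge5(b+1)$ when $n\ge6$;
* from $g\ge4(b+1)$ and $a\le10$ when $n=4,5$;
* from $g\ge3(b+1)$ and $a\le6$ when $n=3$.

When $n=2$, they follow from $g\ge2(b+1)$ unless $a=b=4$ and $g=10$. The triple $(6,2,5)$ does not satisfy the hypothesis. ∎

Outside range (I) we use a classical case of the secant formula (compare [Co]). Define integers $c_k$ by
$$P(z)=(1+z)^g(1-z)^b=\sum_k c_kz^k.$$

**Lemma 6.3.** *If a curve of genus $g$ has type $(2k-1,b)$ and $c_k\ne0$, then it has type $(k,b+1)$.*

*Proof.* Take a series $(A,V)$ with $\dim V=2k-1$ and degree $\delta=g+2k-2-b$. Let $\xi$ and $\theta$ be the standard point and theta classes on $\operatorname{Sym}^kC$. By [ACGH, Chapter VIII, §2],
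$$c(A^{[k]})=(1-\xi)^{k-\delta+g-1}\exp\frac{\theta}{1-\xi},\qquad \xi^{k-i}\theta^i=i!\binom gi .$$
The locus where $V\otimes\mathcal O\to A^{[k]}$ is not surjective has Porteous class of degree
$$\Bigl[(1+\xi)^{k-1-b}\exp\frac{\theta}{1+\xi}\Bigr]_k=\sum_i\binom gi\binom{k-1-b-i}{k-i}=\sum_i(-1)^{k-i}\binom gi\binom b{k-i}=c_k .$$
So this locus contains a divisor $Z$. Then $h^0(A(-Z))\ge k$, and Riemann–Roch gives $h^1(A(-Z))\ge b+1$. ∎

Put $\tau=g-b$ and $\sigma=g+b$. From $(1-z^2)P'=(\tau-\sigma z)P$ we get
$$(k+1)c_{k+1}=\tau c_k-(\sigma-k+1)c_{k-1}.$$
Since $c_\sigma\neq0$, no two consecutive terms of $c_0,\dots,c_\sigma$ vanish. The recurrence also gives
$$6c_3=\tau(\tau^2-3\sigma+2),\qquad 24c_4=\tau^4-(6\sigma-8)\tau^2+3\sigma(\sigma-2).$$

**Lemma 6.4.** *Let $r\ge2$. If a $g^r_d$-general curve $C$ exists, then either (I) holds or $(g,r,d)$ is one of $(6,2,5)$, $(10,2,6)$, $(10,3,9)$.*

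*Proof.* The curve $C$ has no special type of the form $(k,b+1)$. Apply Lemma 6.3 with $k=n-1$ and $k=n$. It gives
$$g\ge(n-1)(b+1),\qquad\text{and}\qquad g\ge n(b+1)\ \text{ if }c_n\ne0 .$$
By Lemma 6.2, it remains to treat the case $n\le4$ and $g<n(b+1)$. In that case $c_n=0$.

*Case $n=4$.* Here $\tau\ge2b+3\ge17$ and $\sigma=\tau+2b<2\tau$. So $\tau^2>6\sigma$ and $c_4>0$, a contradiction.

*Case $n=3$.* Here $\tau\ge b+2\ge7$. The equation $c_3=0$ gives $\tau^2-3\tau+2=6b\le6\tau-12$. This forces $\tau=7$, so $g=12$ and $a=b=5$. Then $C\in\mathcal M^3_{12,10}$, and this locus lies in $\mathcal M^1_{12,6}$ by Theorem A. So $C$ has the special type $(2,7)$, a contradiction.

*Case $n=2$.* Put $k=g-b+2$. The curve $C$ has a $g^2_k$. It has no $g^1_{k-2}$, because the type $(2,b+1)$ is special. So the $g^2_k$ embeds $C$ as a smooth plane curve of degree $k$. Then $b=\binom{k-2}2\ge3$, so $k\ge5$.

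* If $k\ge7$, then $\mathcal O_C(2)$ gives the special type $\bigl(6,\binom{k-3}2\bigr)$. Both entries exceed $a$, a contradiction.
* If $k=6$, then $g=10$ and $b=6$. By Noether's theorem [Hs], a smooth plane sextic has no $g^3_9$. So $a=3$, and the triple is $(10,2,6)$.
* If $k=5$, the triple is $(6,2,5)$. ∎

### 6.4. Conclusion for $r\geq 2$

The three triples of Lemma 6.4 do admit $g^r_d$-general curves.

* For $(6,2,5)$, we must exclude the type $(2,4)$. A smooth plane quintic has no $g^1_3$.
* For $(10,2,6)$, we must exclude $(2,7)$ and $(4,4)$. A smooth plane sextic has no $g^1_4$ and no $g^3_9$ [Hs].
* For $(10,3,9)$, we must exclude $(2,6)$ and $(3,5)$. A smooth complete intersection of two cubics in $\mathbb P^3$ has Clifford index $3$ and Clifford dimension $3$ [Ma, ELMS]. So it has no $g^1_5$ and no $g^2_7$.

Now take any other BN triple with $r\ge2$. If a $g^r_d$-general curve exists, then (I) holds by Lemma 6.4. If (B1)–(B3) hold, then (I) holds by Lemma 6.2. So we may assume (I) in proving either implication.

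By Theorem A, every curve in $\mathcal M^r_{g,d}$ has all the special types satisfying $(*)$, and some curve has no other special types. Hence a $g^r_d$-general curve exists if and only if no secant type is special. Lemma 6.1 completes the proof of Theorem B. ∎

**Remark 6.5.** We have used the meaning of "$g^r_d$-general" given in the introduction of [AHK]. Their Definition 1.4, read literally, allows only the series $g^{r-i}_{d-i}$ and $g^r_{d+j}$, and not their combinations. For that version, add to Theorem B the condition that $r=1$ or $(a-1)(b-1)\le g$.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[AHK] A. Auel, R. Haburcak, A. L. Knutsen, *Distinguishing Brill–Noether loci*, arXiv:2406.19993.

[CL] A. Cela, C. Lian, *Brill–Noether existence with secants*, arXiv:2609.26713.

[CM] M. Coppens, G. Martens, *Secant spaces and Clifford's theorem*, Compositio Math. 78 (1991).

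[Co] E. Cotterill, *Geometry of curves with exceptional secant planes: linear series along the general curve*, arXiv:0706.2049.

[ELMS] D. Eisenbud, H. Lange, G. Martens, F.-O. Schreyer, *The Clifford dimension of a projective curve*, Compositio Math. 72 (1989).

[Fa] G. Farkas, *Higher ramification and varieties of secant divisors on the generic curve*, arXiv:0704.0874.

[Ha] R. Haburcak, *Brill–Noether loci in genus ≤ 12*, arXiv:2507.04902.

[Hs] R. Hartshorne, *Generalized divisors on Gorenstein curves and a theorem of Noether*, J. Math. Kyoto Univ. 26 (1986).

[JR] D. Jensen, D. Ranganathan, *Brill–Noether theory for curves of a fixed gonality*, Forum Math. Pi 9 (2021).

[La] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986).

[LC1] M. Lelli-Chiesa, *Stability of rank-3 Lazarsfeld–Mukai bundles on K3 surfaces*, Proc. London Math. Soc. 107 (2013).

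[LC2] M. Lelli-Chiesa, *Generalized Lazarsfeld–Mukai bundles and a conjecture of Donagi and Morrison*, Adv. Math. 268 (2015).

[Ma] G. Martens, *Über den Clifford-Index algebraischer Kurven*, J. Reine Angew. Math. 336 (1982).

[Mo] D. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984).

[Pf] N. Pflueger, *Brill–Noether varieties of k-gonal curves*, Adv. Math. 312 (2017).

[SD] B. Saint-Donat, *Projective models of K3 surfaces*, Amer. J. Math. 96 (1974).

[Sh] I. Shatova, *Brill–Noether generality of curves and K3 surfaces*, arXiv:2601.14709.

[Vo] I. Vogt, *Recent advances in Brill–Noether theory and the geometry of Brill–Noether curves*, arXiv:2602.03660.
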